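\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PPAD}{\textup{\textsf{PPAD}}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\eps}{\epsilon}
\newcommand{\calD}{\mathcal{D}}

\title{A Short Proof of \PPAD-Completeness for\\
First-Price Auctions with Correlated Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Chen, Cui, Pires and Stockwell recently proved that finding an approximate mixed
Bayes--Nash equilibrium of a discrete first-price auction with correlated priors is
\PPAD-complete. We give a short proof by one direct reduction from threshold games.
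The reduction needs only three bidders and two bids.
\end{abstract}

\section{Introduction}

A bidder in a first-price auction pays her own bid when she wins, so her best bid depends on what
she believes about her competitors. When values are correlated, her own value shapes those beliefs.
Filos-Ratsikas, Giannakopoulos, Hollender and Kokkalis~\cite{FGHK25} began the study of equilibrium
computation in this setting. They left open the complexity of the following problem on
\emph{discrete first-price auctions} (DFPA) \emph{with correlated priors}:
\begin{quote}
Given a finite set of bids and an explicit joint distribution of the bidders' values, find an
approximate mixed Bayes--Nash equilibrium (MBNE). Ties are broken uniformly, and nobody bids above
her value. (Section~\ref{sec:dfpa} has the details.)
\end{quote}
Chen, Chen, Cui, Pires and Stockwell~\cite{CCCPS26} showed that the problem is \PPAD-complete for
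some constant error, even with bidding space $\{0,1/5,2/5\}$. Their proof has two stages. It first
simulates generalized circuits in a new game, the hypergraph auction, using three gadgets with
auxiliary bidders. It then simulates that game approximately by a DFPA.

\subsection{Our Results}

We reprove their theorem in a slightly stronger form.

\begin{theorem}\label{thm:main}
For $\eps=1/225000$, finding an $\eps$-approximate MBNE of a DFPA with correlated priors is
\PPAD-complete. Hardness holds with three bidders, both for $B=\{0,1/5,2/5\}$ and for
$B=\{0,1/5\}$. Membership holds for all instances, even if a rational $\eps>0$ is given in binary as
part of the input.
\end{theorem}

The reduction uses no intermediate game and no arithmetic gadgets. Its prior is a table with three
rows, and its analysis is two short lemmas. To our knowledge, hardness of this problem with a
constant number of bidders is new.

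\subsection{Related Work}

\PPAD-hardness for first-price auctions was first obtained under subjective
priors~\cite{FGHLP23,FGHK24} and under a non-uniform tie-breaking rule~\cite{CP23}. For correlated
priors, \cite{FGHK25} proved that deciding the existence of a pure equilibrium is \NP-hard. They also
gave a polynomial-time approximation scheme for a fixed number of bidders with \emph{affiliated}
values. By Theorem~\ref{thm:main}, no such scheme exists for general correlated values unless \PPAD\
can be solved in polynomial time.

The closest work is~\cite{CCCPS26}. We use none of its lemmas, but we take three ideas from its
construction: representing each node twice, mixing two auctions so that influence cancels in one
direction (as in its COPY gadget), and adjusting constants with auctions in which a bidder is alone.
Our membership proof follows the same outline as theirs, with a different fixed-point map. Switching
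a bidder off by giving her value $0$ comes from~\cite{FGHK24,FGHK25}. Encoding the vertices of a
bipartite graph as the types of two players is due to Rubinstein~\cite{Rub18}. Threshold games were
introduced by Papadimitriou and Peng~\cite{PP21}, and were applied to throttling in second-price
auctions in~\cite{CKK21}.

\section{Technical Overview}

\noindent\textbf{The obstacle.}
Each node of a threshold game reacts to its in-neighbors and ignores its out-neighbors. An auction
with a common prior has no such orientation: if I may face you, then you may face me. This is the
main difficulty identified in~\cite{CCCPS26}.

\medskip\noindent\textbf{One-way influence from a third bidder.}
Take three bidders and bids $\{0,1\}$. Suppose that a bidder has value $v$ and that her opponents bid
$1$ independently with probabilities $p$ and $q$. Her gain from bidding $1$ instead of $0$ is affine
in $p$, with slope
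\[
\frac{3-v-2q}{6}.
\]
The prior can set $q$, since a bidder with value $0$ must bid $0$ and one with a high value always
prefers $1$. Now let the first two bidders have values $v\ne v'$ in $(1,3)$, and choose $q=(3-v)/2$.
The bidder with value $v$ has slope $0$, so she ignores the other. The other has slope $(v-v')/6$.
Thus a lower value can push a higher value's bid down, and a higher value can pull a lower value's
bid up, with no feedback in either case.

\medskip\noindent\textbf{The construction.}
For each node $u$, bidder~1 has a possible value $x_u$ and bidder~2 has a larger possible value
$y_u$. The values $x_w$ of the in-neighbors $w$ of $u$ push $y_u$ down, and $y_u$ pulls $x_u$ along
with it. Together these two effects give the threshold rule at $u$. The rule asks only for a
comparison, so no probability ever has to be copied or added accurately.

\section{Preliminaries}

\subsection{Discrete First-Price Auctions with Correlated Priors}\label{sec:dfpa}

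An instance has $n$ bidders, a finite bidding space $B\subseteq[0,1]$ containing $0$, and a
distribution $\calD$ on $[0,1]^n$, given as a list of points and their probabilities. All numbers are
rational. A value vector is drawn from $\calD$, and each bidder sees her own coordinate and submits a
bid. A uniformly random highest bidder wins, and her utility is her value minus her bid. The others
get $0$.

A \emph{type} is a pair $t=(i,v)$ such that bidder $i$ has value $v$ with positive probability. A
profile $\beta$ gives each type a distribution $\beta_t$ on $B_t=\{b\in B:b\le v\}$. The restriction
to $B_t$ is the no-overbidding rule, which is also assumed in~\cite{CCCPS26}. Given their values, the
bidders randomize independently. Let $U_t(b,\beta)$ be the expected utility of bidder $i$,
conditioned on having value $v$, when she bids $b$ and the others follow $\beta$.

\begin{definition}\label{def:mbne}
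A profile $\beta$ is an \emph{$\eps$-approximate MBNE} if, for every type $t$,
\[
\sum_{b\in B_t}\beta_t(b)\,U_t(b,\beta)\ \ge\ \max_{b\in B_t}U_t(b,\beta)-\eps .
\]
\end{definition}
Maximizing over all of $B$ gives the same definition, since an overbid never beats the bid $0$.

\subsection{Threshold Games and Fixed Points}

We rely on two published results, neither of which concerns auctions. The first is the case
$\eps=1/10$ of a theorem on $\eps$-approximate equilibria of threshold games, which holds for all
$\eps<1/6$.

\begin{theorem}[{\cite[Theorem 4.23]{DFHM24}}]\label{thm:threshold}
The following problem is \PPAD-hard. Given a directed graph $([N],E)$ whose in-degrees and
out-degrees are at most $2$, find $a\in[0,1]^N$ such that for every node $u$, writing
$s_u=\sum_{w:(w,u)\in E}a_w$,
\begin{equation}\label{eq:threshold}
s_u<0.4\ \Longrightarrow\ a_u\ge 0.9
\qquad\text{and}\qquad
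s_u>0.6\ \Longrightarrow\ a_u\le 0.1 .
\end{equation}
\end{theorem}

The second is the computational form of Brouwer's theorem, stated here for Lipschitz maps.

\begin{theorem}[{\cite[Proposition 2.2]{EY10}}]\label{thm:brouwer}
Suppose that each instance $I$ specifies a nonempty polytope $P$, by rational inequalities computable
in polynomial time, and a $2^{\mathrm{poly}(|I|)}$-Lipschitz map $F:P\to P$. Suppose that for
rational $z\in P$, the point $F(z)$ is rational and computable from $I$ and $z$ in polynomial time.
Then, given $I$ and a rational $\delta>0$, finding a rational $z\in P$ with
$\|F(z)-z\|_\infty\le\delta$ is in \PPAD.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{\PPAD-hardness}

For simpler arithmetic, multiply all values, bids and utilities by $150$. The bidding space becomes
$\{0,30,60\}$ or $\{0,30\}$, and the permitted error becomes $\eta=150\eps=1/1500$.

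\medskip\noindent\textbf{The auction.}
Let $([N],E)$ be a graph as in Theorem~\ref{thm:threshold}, with in-degrees $d_u^-$ and out-degrees
$d_u^+$. For each node $u\in[N]$ put
\[
x_u=36+\eta u/N\qquad\text{and}\qquad y_u=42+\eta u/N .
\]
The small offsets serve only to make these values distinct. There are three bidders. Their prior
$\calD$ is obtained by normalizing the masses below. (If a point is listed twice, its masses add.)
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll@{\qquad}lc@{\qquad}lc}
\toprule
 & for each & point & mass & point & mass\\
\midrule
(A) & arc $(w,u)$ & $(x_w,y_u,0)$ & $1$ & $(x_w,y_u,54)$ & $9$\\
(B) & node $u$ & $(x_u,y_u,0)$ & $1$ & $(x_u,y_u,54)$ & $4$\\
(C) & node $u$ & $(x_u,0,0)$ & $(7d_u^++3)/2$ & $(0,y_u,0)$ & $(52d_u^-+17)/2$\\
\bottomrule
\end{tabular}
\end{center}
This auction can be written down in polynomial time. We name each type of positive value by that
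value. Let $W(t)$ be the total mass, before normalization, of the points in which type $t$ occurs.
The degree bounds give $W(x_u)\le 20+5+8.5$ and $W(y_u)\le 20+5+60.5$, so both are below $100$.

\medskip\noindent\textbf{Gains.}
Every value is below $60$. Hence, for either bidding space, a type of positive value chooses between
$0$ and $30$, and a type of value $0$ bids $0$. The \emph{gain} of a bidder is her utility from
bidding $30$ minus her utility from bidding $0$. It is determined by her value and by the number $k$
of opponents who bid $30$:
\begin{equation}\label{eq:gains}
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|ccc}
\text{value} & k=0 & k=1 & k=2\\ \hline
v & (v-30)-v/3 & (v-30)/2 & (v-30)/3\\
36 & -6 & 3 & 2\\
42 & -2 & 6 & 4\\
54 & 6 & 12 & 8
\end{array}
\end{equation}

Fix an $\eta$-approximate MBNE. Let $p(t)$ be the probability that type $t$ bids $30$, and let
$\Delta(t)$ be its expected gain. Comparing its strategy with each of the two pure bids,
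Definition~\ref{def:mbne} gives
\begin{equation}\label{eq:regret}
(1-p(t))\,\Delta(t)\le\eta\qquad\text{and}\qquad -p(t)\,\Delta(t)\le\eta .
\end{equation}

Let $t$ be one of the types $x_u,y_u$. Define its \emph{ideal gain} at a point of $\calD$ to be its
expected gain there after two changes: its value is rounded down to $36$ or $42$ when computing its
utility, and bidder~3 bids $30$ with certainty when her value is $54$. Let $G(t)$ be the sum of mass
times ideal gain over the points in which $t$ occurs. We first compute $G(t)$, and then show that it
controls how $t$ bids.

\begin{lemma}\label{lem:ideal}
For every node $u$,
\[
G(x_u)=5\,p(y_u)-3\qquad\text{and}\qquad G(y_u)=5-10\sum_{w:(w,u)\in E}p(x_w).
\]
\end{lemma}

\begin{proof}
Suppose that a type $x$ of bidder~1 and a type $y$ of bidder~2, both of positive value, occur in the
same point. By~\eqref{eq:gains}, their respective ideal gains are $-6+9p(y)$ and $-2+8p(x)$ if
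bidder~3 has value $0$, and $3-p(y)$ and $6-2p(x)$ if she has value $54$. So a pair of points in row
(A) or (B) contributes the following amounts:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
 & \text{to } G(x) & \text{to } G(y)\\ \hline
\text{(A)} & -6+9p(y)+9\,(3-p(y))=21 & -2+8p(x)+9\,(6-2p(x))=52-10p(x)\\
\text{(B)} & -6+9p(y)+4\,(3-p(y))=6+5p(y) & -2+8p(x)+4\,(6-2p(x))=22
\end{array}
\]
In row (C), the ideal gains of $x_u$ and $y_u$ are $-6$ and $-2$. Adding the three rows,
\begin{align*}
G(x_u)&=21d_u^+ +\big(6+5p(y_u)\big)-3\,(7d_u^++3),\\
G(y_u)&=\sum_{w:(w,u)\in E}\big(52-10p(x_w)\big)+22-(52d_u^-+17),
\end{align*}
which simplify to the stated formulas.
\end{proof}

\begin{lemma}\label{lem:response}
Let $t$ be one of the types $x_u,y_u$. If $G(t)\ge1$ then $p(t)\ge0.9$, and if $G(t)\le-1$ then
$p(t)\le0.1$.
\end{lemma}

\begin{proof}
The last row of~\eqref{eq:gains} gives $\Delta(54)\ge6$. By~\eqref{eq:regret}, type $54$ therefore
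bids $0$ with probability at most $\eta/6$.

Now compare the true and ideal gains of $t$ at a point. Rounding the value changes the gain by at
most $\eta$, by the first row of~\eqref{eq:gains}. Forcing type $54$ to bid $30$ then alters $k$ with
probability at most $\eta/6$, and only by one. Adjacent entries in the rows for $36$ and $42$ differ
by at most $9$. So the two expected gains differ by at most $\eta+9\eta/6\le3\eta$. Averaging over
the points in which $t$ occurs, in proportion to their masses, we get
\[
\big|\Delta(t)-G(t)/W(t)\big|\le3\eta .
\]
Recall that $1/W(t)\ge1/100=15\eta$. Thus $G(t)\ge1$ implies $\Delta(t)\ge12\eta$, and $G(t)\le-1$
implies $\Delta(t)\le-12\eta$. Both conclusions now follow from~\eqref{eq:regret}.
\end{proof}

\begin{proof}[Proof of hardness in Theorem~\ref{thm:main}]
Set $a_u=p(x_u)$, so that $G(y_u)=5-10s_u$. Applying Lemmas~\ref{lem:ideal} and~\ref{lem:response}
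alternately,
\[
\begin{array}{lclclclcl}
s_u<0.4 &\Rightarrow& G(y_u)>1 &\Rightarrow& p(y_u)\ge0.9 &\Rightarrow& G(x_u)\ge1.5
&\Rightarrow& a_u\ge0.9,\\[0.6ex]
s_u>0.6 &\Rightarrow& G(y_u)<-1 &\Rightarrow& p(y_u)\le0.1 &\Rightarrow& G(x_u)\le-2.5
&\Rightarrow& a_u\le0.1.
\end{array}
\]
Hence $a$ satisfies~\eqref{eq:threshold}, and hardness follows from Theorem~\ref{thm:threshold}.
\end{proof}

\subsection{Membership in \PPAD}

\begin{proof}[Proof of membership in Theorem~\ref{thm:main}]
Take any instance, with values and bids in $[0,1]$, and a rational $\eps>0$. The profiles form a
product of simplices $P$. For a type $t$ and $b\in B_t$, define
\[
\phi_{t,b}(\beta)=\max\Big\{0,\ U_t(b,\beta)-\max_{c\in B_t}U_t(c,\beta)+\frac{\eps}{2}\Big\},
\qquad
F(\beta)_t(b)=\frac{\phi_{t,b}(\beta)}{\sum_{c\in B_t}\phi_{t,c}(\beta)} .
\]
A best response contributes $\eps/2$ to the denominator, so $F$ is a well-defined map from $P$ to
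$P$. The distribution $F(\beta)_t$ uses only bids that are within $\eps/2$ of optimal against
$\beta$. If $\|F(\beta)-\beta\|_\infty\le\eps/(2|B|)$, then playing $\beta_t$ in place of
$F(\beta)_t$ loses at most a further $\eps/2$, because utilities lie in $[0,1]$. Every such $\beta$
is therefore an $\eps$-approximate MBNE. It remains to check the hypotheses of
Theorem~\ref{thm:brouwer}.

\emph{Computability.} Let $t=(i,v)$ and $b\in B_t$, and fix a point of $\calD$ in which $t$ occurs.
Let $\ell_j$ and $e_j$ be the probabilities that bidder $j$, with her value at this point, bids less
than $b$ and exactly $b$. Expand
\[
\prod_{j\ne i}(\ell_j+e_jz)=\sum_{k=0}^{n-1}c_kz^k .
\]
Then $c_k$ is the probability that exactly $k$ opponents bid $b$ and none bids more. So bid $b$ has
expected utility $(v-b)\sum_k c_k/(k+1)$ at this point. Averaging over the listed points in which $t$
occurs gives $U_t(b,\beta)$, and hence $F(\beta)$, exactly and in polynomial time.

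\emph{Continuity.} Let $\|\beta-\beta'\|_\infty\le\xi$. Each type's bid distribution moves by at most
$|B|\xi$ in total variation. So each $U_t(b,\cdot)$ moves by at most $n|B|\xi$, and each $\phi_{t,b}$
by at most $2n|B|\xi$. The quotients defining $F$ lie in $[0,1]$ and have denominators at least
$\eps/2$, so
\[
\|F(\beta)-F(\beta')\|_\infty\le\frac{(1+|B|)\cdot 2n|B|\xi}{\eps/2}\le\frac{8n|B|^2}{\eps}\,\xi .
\]
This Lipschitz constant has polynomial bit length, as required.
\end{proof}

\end{document}
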